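# Stimulated-Emission Protocol for Entangling a Trapped Atom with a Quantum Dot Beyond the Collection Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

We describe a protocol that entangles a trapped atom in free space with a cavity-coupled quantum dot more often than the atom's spontaneous emission can be collected. A pulse with $m$ photons in each polarization stimulates the excited atom to emit into a fiber. The dot records which polarization gained the photon, and a count of $2m+1$ photons heralds success. With ideal spin control and noiseless counters, the fidelity is exactly one for any pulse shape, spectral mismatch, atom temperature, cooperativity and photon loss. The success probability tends to one as the loss vanishes, however small the collection efficiency. For the parameters of Waks and Monroe it is at least 0.35, compared with 0.022 at fidelity 0.9 for their protocol and at most 0.2 for protocols that collect a spontaneously emitted photon. A variant that uses only laser light also passes the collection limit. Finally, we prove a tight bound on the entanglement rate of all protocols, with arbitrary light and feedback. It shows that the dependence of our protocol on loss is optimal up to a constant factor.

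## I. Introduction

A quantum network needs nodes that store quantum information for a long time and nodes that exchange it efficiently with light. Trapped atoms are well suited to the first task, and semiconductor quantum dots (QDs) in microcavities to the second. A link between them is limited mainly by the atom, which in free space sends only a small fraction $\eta$ of its radiation into an optical fiber.

Waks and Monroe proposed to form this link by interfering laser light scattered from the two systems [1]. They identified three sources of error: dispersion, atom recoil and multi-photon scattering. The last persists even for long pulses and a motionless atom. If the atom scatters $N_s$ photons on average, their fidelity is $F=(1+e^{-N_s/2})/2$ and their success probability is $P\approx\eta N_s/4$, so that

$$P\approx\frac{\eta}{2}\ln\frac{1}{2F-1}.\tag{1}$$

Azuma *et al.* showed that a tradeoff of this kind is unavoidable for a broad class of coherent-state protocols [2].

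Later hybrid proposals used one- or two-photon interference of emitted photons [3, 4]. Experiments have coupled a QD to an ion [5] and entangled an ion with a rare-earth memory [6]. The most efficient of the established free-space methods lets the atom emit one photon and reflects it from the cavity-coupled spin [7]. Hartung *et al.* recently used it to entangle an ion with a silicon-vacancy center at 1 kHz with fidelity 0.88 [8]. In principle this method has unit fidelity, but the photon must still be collected, so $P\le\eta$. We call this the *collection limit*.

The limit can be raised by passing light over the emitter many times, in a cavity [9] or a recycling loop [10]. Mirrors near a trapped ion can, however, disturb it [11]. For a single pass, the closest earlier work is that of Huang and Moore, who showed that twin-Fock light can entangle two like atoms through the dispersive phase they impart [12]. That phase is at most of order $\eta$ per photon, so for a given photon number the signal probability is of second order in $\eta$. Multi-photon probes have also been proposed for spectrally distinct emitters that are well coupled to light [13].

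In this paper we give a single-pass protocol that exceeds the collection limit at first order in $\eta$, and in which all three errors of Ref. [1] vanish exactly. It requires a Fock-state input, photon counting and low optical loss. We also prove that no protocol can obtain a large gain without low loss.

Several ingredients are known. Stimulated emission by quantized light has been studied for cloning and in waveguides [14, 15], and Fock states have been used to enhance weak signals [16]. Our QD gate combines the error-heralding idea of Li *et al.* [17] with a spin flip between time bins [18]. Our contributions are the protocol, its exact multi-photon analysis, and the general bound.

Section II describes the protocol. Section III derives its fidelity and Section IV its success probability. Section V gives a version that uses only classical light. Section VI establishes the limit set by optical loss, and Section VII examines the assumptions of the model.

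## II. Basic Protocol

The atom has an excited state $|e\rangle$ and qubit states $|0\rangle$ and $|1\rangle$. Light from a fiber is focused on it and recollected into a second fiber. We refer to the two circular polarizations of this spatial mode as *rails* $q=0,1$. The decay $|e\rangle\to|q\rangle$ feeds rail $q$ at rate $\Gamma/2$. The total decay rate of $|e\rangle$ is $\gamma$, and $\eta=\Gamma/\gamma$.

For $^{171}$Yb$^+$ at 935 nm, $|e\rangle$ is the $F=0$ level of $^3[3/2]_{1/2}$, and the qubit states are the $F=1$, $m_F=\mp1$ levels of $^2$D$_{3/2}$. We treat the qubit states as degenerate. A Zeeman splitting can be removed by offsetting the frequency of each rail before the atom and shifting it back afterwards.

A short laser pulse prepares $|e\rangle$. The atom is then illuminated through the fiber by a *seed* $|m,m\rangle$, which has $m$ photons in each rail, all with the same pulse shape. If that shape matches the spontaneous decay, then to lowest order in $\eta$

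$$|e\rangle|m,m\rangle\to\sqrt{\frac{\eta(m+1)}{2}}\,\Big(|0\rangle|m+1,m\rangle+|1\rangle|m,m+1\rangle\Big)+\cdots,\tag{2}$$

where the omitted terms have at most $2m$ photons in the fiber. Stimulated emission supplies the factor $m+1$. The atomic qubit is now correlated with the parity of the photon number in rail 0, and the QD will record this parity.

The QD is that of Ref. [1]. Spin $\uparrow$ couples to the cavity with cooperativity $\mathcal C_\uparrow=\mathcal C$, while $\mathcal C_\downarrow=0$. We drive the cavity from both sides in the combination that couples to its mode, or equivalently use a one-sided cavity. The reflection coefficient for weak light is then

$$\rho_s=1-\frac{2}{1-i\Delta+\mathcal C_s\mathcal L},\qquad s=\uparrow,\downarrow,\tag{3}$$

where $\Delta$ is the scaled cavity detuning and $\mathcal L$ is the Lorentzian response of the QD. On resonance, $\rho_\uparrow=(\mathcal C-1)/(\mathcal C+1)$ and $\rho_\downarrow=-1$.

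The *parity gate* acts on one rail. A 50/50 beamsplitter divides the pulse into two copies. One is reflected from the cavity, the spin is flipped, the other is reflected, and the spin is flipped back. The copies are recombined, and we keep the port that would be dark if they had been reflected identically. Each photon in this port acquires the amplitude $+d$ for initial spin $\uparrow$ and $-d$ for $\downarrow$, where

$$d=\frac{\rho_\uparrow-\rho_\downarrow}{2}.\tag{4}$$

On resonance $d=\mathcal C/(1+\mathcal C)$. With $|\chi_N\rangle=(|{\uparrow}\rangle+(-1)^N|{\downarrow}\rangle)/\sqrt2$, the passage of $N$ photons takes $|\chi_0\rangle$ to $|\chi_N\rangle$.

After the atom, rail 1 goes through the gate with the spin prepared in $|{\uparrow}\rangle$. This step ensures that both rails suffer the same distortion. The spin is then rotated to $|\chi_0\rangle$ and rail 0 goes through the gate. Finally the rails are overlapped in time, and photons are counted in their sum and difference modes, $H$ and $V$.

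An attempt succeeds when the total count is $2m+1$. If $N_V$ of the photons are found in $V$, the atom and QD are left in

$$|\psi_f\rangle=\frac{|0\rangle|\chi_{m+1}\rangle+(-1)^{N_V}|1\rangle|\chi_m\rangle}{\sqrt2}.\tag{5}$$

This is a Bell state, since $\langle\chi_{m+1}|\chi_m\rangle=0$.

Let $T_1$ be the transmission from the seed source to the atom. Let $T_2$ be the transmission from the atom onward, including $|d|^2$ and the detector efficiency, and let $T=T_1T_2$. To lowest order in $\eta$,

$$P=\eta T_2\,(m+1)\,T^{2m}.\tag{6}$$

The case $m=0$ is the emission-and-reflection method. The seed multiplies its success probability by $(m+1)T^{2m}$.

## III. Fidelity under Dispersion, Recoil and Multi-Photon Scattering

We now show that Eq. (5) is exact, without expanding in $\eta$, bandwidth, Lamb-Dicke parameter or excitation strength. With $\hbar=1$, the atom is described by

$$H=H_{\rm trap}+\delta_a|e\rangle\langle e|+i\sum_q\big[L_qb_q^\dagger(t)-L_q^\dagger b_q(t)\big]+H_{\rm side},\qquad L_q=\sqrt{\frac{\Gamma}{2}}\,f(\mathbf r)\,|q\rangle\langle e|.\tag{7}$$

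Here $[b_q(t),b_{q'}^\dagger(t')]=\delta_{qq'}\delta(t-t')$, and $\delta_a$ is the detuning from the seed. The mode function satisfies $|f|\le1$. It depends on the position operator $\mathbf r$ and so contains the recoil. As in Ref. [1] we work in the paraxial limit, where $f$ is the same for both polarizations.

The term $H_{\rm side}$ describes emission into uncollected modes, including decay to other levels. When no such photon is emitted, it only damps $|e\rangle$. The optics may be lossy and dispersive, provided that they act identically on the two rails.

We first consider what the count implies. The number of photons plus the number of optical excitations of the atom and QD is conserved, and equals $2m+1$. If $2m+1$ photons are counted, then none was lost or scattered sideways, and neither emitter remains excited. No photon is left in the environment to carry which-path information.

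In the absence of loss and side emission, Eq. (7) conserves $N_q-|q\rangle\langle q|$, where $N_q$ is the photon number in rail $q$. Atomic state $|0\rangle$ is therefore accompanied by photon numbers $(m+1,m)$, and $|1\rangle$ by $(m,m+1)$. This holds however often the atom reabsorbs and re-emits.

Let $M$ exchange the two rails. Both the evolution and the initial state are invariant under $M$ combined with $|0\rangle\leftrightarrow|1\rangle$. For any initial motional state, the part of the wavefunction that can produce a herald thus has the form

$$|0\rangle|\Phi\rangle+|1\rangle M|\Phi\rangle.\tag{8}$$

The unnormalized vector $|\Phi\rangle$ has photon numbers $(m+1,m)$. It describes the light together with the atomic motion, and the two may be entangled in any way.

We turn next to the gate. Let $S_s$ be the full multi-photon scattering operator of the cavity for spin $s$, projected onto no loss. It includes saturation of the QD. Let $E$ exchange the two copies of the pulse, which are separated enough for the cavity to empty between them. Initial spin $\uparrow$ applies $S_\uparrow\otimes S_\downarrow$ to the copies, while initial spin $\downarrow$ applies

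$$S_\downarrow\otimes S_\uparrow=E\,(S_\uparrow\otimes S_\downarrow)\,E.$$

The input occupies only the sum of the two copies, so it has $E=1$. A state with all $N$ photons in the kept port, which is the difference of the copies, has $E=(-1)^N$. The gate therefore acts on the light as some operator $D$ for spin $\uparrow$, and as $(-1)^ND$ for spin $\downarrow$.

Both rails receive the same $D$, so $\mathcal D=D\otimes D$ commutes with $M$. After the two gates, Eq. (8) has become

$$|0\rangle|\chi_{m+1}\rangle\,\mathcal D|\Phi\rangle+|1\rangle|\chi_m\rangle\,M\mathcal D|\Phi\rangle.\tag{9}$$

The exchange $M$ leaves mode $H$ unchanged and reverses the sign of mode $V$, so $M=(-1)^{N_V}$. Let $\langle k|$ be any detection record, listing the polarization and arrival time of every photon. It projects Eq. (9) onto

$$\Big(|0\rangle|\chi_{m+1}\rangle+(-1)^{N_V}|1\rangle|\chi_m\rangle\Big)\otimes\langle k|\mathcal D|\Phi\rangle.\tag{10}$$

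The last factor is a state of the motion alone. Tracing over the motion, summing over records with the same $N_V$, and averaging over a thermal distribution all leave the first factor unchanged. Hence $F=1$.

Dispersion, detuning, recoil, saturation, finite cooperativity and loss change only the probability of a herald.

## IV. Success Probability

Equation (6) fails once $m\eta$ approaches one, because the atom then reabsorbs seed photons. We need an expression that holds for all $m$ and $\eta$.

We take a resonant atom at rest at the focus and the seed shape $u(t)=\sqrt\mu\,e^{-\mu t/2}$ for $t>0$. The atomic linewidth is a few MHz, while the cavity-coupled QD responds over tens of GHz. In evaluating $P$ we therefore treat the gate as linear and spectrally flat, with efficiency $|d|^2$ per photon.

Appendix A finds the exact amplitude for all $2m+1$ photons to leave the atom in the shape $u$. Other shapes also herald success, so

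$$P\ \ge\ T_2T^{2m}\,(m+1)\,\frac{4\Gamma\mu}{(\gamma+\mu)^2}\left[{}_1F_1\!\left(-2m;\frac{3\mu+\gamma}{2\mu};\frac{\Gamma}{2\mu}\right)\right]^2.\tag{11}$$

The confluent hypergeometric function here is a polynomial of degree $2m$. For $\mu=\gamma$ and $m\eta\le2$, its terms alternate in sign and do not increase in size. Keeping the first two gives

$$P\ \ge\ \eta T_2\,(m+1)\,T^{2m}\left(1-\frac{m\eta}{2}\right)^2.\tag{12}$$

For small $\eta$, one seed photon per rail improves on the unseeded protocol whenever $T>1/\sqrt2$.

For large $m$ the seed acts as a $\pi$ pulse that returns the atom to the qubit states before it can radiate sideways. Appendix A shows that a suitable choice of $m$ and $\mu$ gives

$$1-P=O\!\left(\sqrt{\frac{1-T}{\eta}}\right).\tag{13}$$

The protocol thus becomes deterministic as $T\to1$, for every $\eta>0$.

Table I evaluates these bounds. The first two rows use the parameters of Ref. [1]: 20% collection, lossless optics, and $\mathcal C=41$, which follows from $(g,\kappa,\gamma_{qd})/2\pi=(16,25,1)$ GHz. For these parameters Eq. (1) gives $P=0.022$ at $F=0.9$, and $P\to0$ as $F\to1$. The last two rows allow for the fact that only about 2% of the decays of the Yb$^+$ level occur at 935 nm [5].

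**Table I.** Success probability at $F=1$. The first three rows use Eq. (11) and the last two use Eq. (12). The third column is the transmission on each side of the atom, apart from the gate loss, which is always included.

| $\eta$ | $\mathcal C$ | Optics | $m$ | $\mu/\gamma$ | $P$ without seed | $P$ with seed |
|---|---|---|---|---|---|---|
| 0.2 | 41 | 1 | 1 | 1 | 0.19 | $\ge0.28$ |
| 0.2 | 41 | 1 | 4 | 2 | 0.19 | $\ge0.35$ |
| 0.2 | 300 | 1 | 10 | 4 | 0.20 | $\ge0.63$ |
| 0.002 | 41 | 1 | 10 | 1 | 0.0019 | $\ge0.0078$ |
| 0.002 | 41 | 0.95 | 2 | 1 | 0.0018 | $\ge0.0029$ |

## V. Operation with Classical Light

The protocol of Ref. [1] needs no light source other than a laser. The collection limit can be passed under the same restriction, at some cost in fidelity, by sending the light to the QD first. This variant builds on the entanglement of a spin with a reflected coherent pulse [19] and on the heralding of absorption by a measurement of the atom [20].

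We use a ground state $|g\rangle$ coupled through rail $q$ to an excited state $|e_q\rangle$. A fraction $\eta$ of the decay of $|e_q\rangle$ goes to $|g\rangle$ through that rail.

A $V$-polarized laser pulse passes through the parity gate, in its linear regime, with the spin in $|\chi_0\rangle$. It emerges with amplitude $\pm\sqrt{N/2}$ and is combined with an $H$-polarized pulse of amplitude $\sqrt{N/2}$. The result is a coherent pulse of mean photon number $N$, in rail 0 for spin $\uparrow$ and in rail 1 for spin $\downarrow$. In this section $T_1$ is the transmission from the gate output to the atom, and $T_2$ is that from the atom to the counters.

For the rising pulse $u(t)=\sqrt\gamma\,e^{\gamma t/2}$, $t<0$, the excitation amplitude to leading order in $\eta N$ has magnitude

$$\sqrt{\eta\gamma T_1N}\int_{-\infty}^0dt\,e^{\gamma t/2}u(t)=\sqrt{\eta T_1N}.$$

A control pulse then moves $|e_q\rangle$ to a long-lived level $|q\rangle$, which we assume is not fed by spontaneous decay. The absence of fluorescence from all other levels heralds success without revealing $q$. This herald is slower than a photon count.

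Absorbing a photon does not change a coherent state, and the recoil is the same in both branches. Counting the transmitted light in $H$ and $V$ leaves only the known sign $(-1)^{N_V}$, as in Eq. (10). The fidelity is therefore determined by the light that is not counted.

The optical losses give an overlap $e^{-N(1-T)}$ between the two branches. The discarded port of the gate holds the same coherent state in both and has no effect. Spontaneous emission by the QD removes a mean of $(1-\rho_\uparrow^2)N/(4d^2)=N/\mathcal C$ photons, from the first copy in one branch and from the second copy in the other. It contributes an overlap $e^{-N/\mathcal C}$. Thus

$$P=\eta T_1N,\qquad F=\frac12\left[1+e^{-N(1-T+1/\mathcal C)}\right],\tag{14}$$

and eliminating $N$,

$$P=\frac{\eta T_1}{1-T+1/\mathcal C}\,\ln\frac1{2F-1}.\tag{15}$$

With lossless optics and the same $\eta$, this exceeds Eq. (1) by the factor $2\mathcal C=82$ wherever $\eta N\ll1$. At $F=0.9$ it gives $P\approx9\eta$. The gain arises because the atom is now the receiver, so that the light it fails to absorb stays in the fiber, where its which-path information can be erased.

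## VI. Limit Set by Optical Loss

In both protocols the gain is limited by the loss $1-T$. We now show that this is true of every protocol.

We allow the atom station and the QD station arbitrary memories, arbitrary local operations and unlimited classical communication. They start in a separable state. Lasers applied to the atom, its motion, and its emission into uncollected modes all count as local operations.

The only quantum link is the fiber mode. In each time bin $dt$ the QD station sends in any state of light, which may be entangled with its memory. The light passes a loss of transmission $T_1$ and interacts with the atom through

$$U=\exp\Big[\sqrt{dt}\sum_q\big(a_q^\dagger L_q-L_q^\dagger a_q\big)\Big],\tag{16}$$

where $a_q$ is the mode of rail $q$ in that bin. It then passes a loss of transmission $T_2$ and returns. Lost light is available to neither station, and $T=T_1T_2<1$. The $L_q$ may be any bounded operators. This model covers squeezed light, multiple passes and feedback.

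Suppose that after a total coupling time $\tau$ the stations succeed with probability $P$ and hold two qubits with Bell-state fidelity $F\ge1/2$. Appendix B proves that

$$P\left[\frac12-\sqrt{F(1-F)}\right]\le K\tau,\tag{17}$$

where

$$K=\frac{\big\|T\sum_qL_q^\dagger L_q+T_1\sum_qL_qL_q^\dagger\big\|+(T_2-T)\big\|\sum_qL_q^\dagger L_q\big\|}{1-T}.\tag{18}$$

For the atom of Eq. (7), the two norms are $\Gamma\max(T,T_1/2)$ and $\Gamma$. If $T_2\ge1/2$ or $T_1=0$, this gives

$$K=\frac{\Gamma T_2}{1-T}.\tag{19}$$

This constant cannot be lowered. Appendix C shows that closing the same optics into an impedance-matched resonator attains Eq. (17) as $\tau\to0$, for every $F>1/2$. Hence no state of light and no feedback scheme can entangle faster than that resonator.

To compare our protocol with the bound, we use a square seed of short duration $\tau$ and accept only photons in that window. Equation (2) then holds with $\eta$ replaced by $\Gamma\tau$, so that $P/\tau\to\Gamma T_2(m+1)T^{2m}$.

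We set $\epsilon=1-T^2$ and choose $m+1=\lfloor1/\epsilon\rfloor$, so that $1/(m+2)<\epsilon\le1/(m+1)$. On this interval $(m+1)\epsilon(1-\epsilon)^m$ increases with $\epsilon$. It is therefore at least $[(m+1)/(m+2)]^{m+1}>1/e$, and

$$\lim_{\tau\to0}\frac P\tau\ \ge\ \frac{\Gamma T_2}{e(1-T^2)}\ \ge\ \frac{K}{2e}.\tag{20}$$

At $F=1$, Eq. (17) allows at most $2K$. For $T_2\ge1/2$, a single pass thus comes within a factor $4e$ of the best possible rate, however small the loss.

A protocol that sends no light in through the fiber, as in Refs. [1, 3, 4, 8], has $T_1=0$. At unit fidelity it obeys $P/\tau\le2\Gamma$, whatever memories or feedback it uses. With $\mathcal C=41$, lossless optics and $m=10$, our protocol gives $P/\tau\to11(41/42)^{42}\,\Gamma>3.9\,\Gamma$, and so exceeds every protocol of that type.

## VII. Validity of the Model

Like Ref. [1], we have assumed ideal qubit rotations and coherent, spin-preserving scattering by the QD. We have also assumed that the QD response is constant during one attempt. It may drift between attempts without affecting $F$.

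The QD spin must stay coherent while the two copies of rail 0 are reflected. This takes several atomic lifetimes, which is much longer than the pulses of Ref. [1]. The flip between the copies acts as a spin echo, and echo times of microseconds have been measured in QDs [21]. An echo visibility $\mathcal V$ gives $F=(1+\mathcal V)/2$.

For $m=1$ the seed is a pair of indistinguishable narrowband photons. Larger seeds can be assembled from single photons with linear optics [22], and any loss in delivering them belongs in $T_1$. A dark count or an excess seed photon can cause a false herald. If such events have probability $p$ per attempt, they lower $F$ by at most $p/P$.

No phase relation is needed between the seed and the laser that excites the atom. A constant phase or attenuation difference between the rails acts only through the one extra photon, because the factor from the seed is common to both terms of Eq. (9). Our analysis does not cover unequal or impure seed pulses, non-paraxial polarization mixing, or phonon scattering in the QD. These errors can grow with $m$.

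The rates in Section VI count only the time for which the atom is coupled to the fiber, whereas an attempt occupies the QD for four pulse lengths. The gain in $P$ carries over to the laboratory rate when other steps dominate the cycle. This is the situation in Ref. [8], where the photon window is 48 ns and the attempt rate is 1.1 MHz.

## VIII. Conclusion

A free-space atom can be entangled with a QD at unit fidelity and with a probability above its collection efficiency, in a single pass of light. Stimulated emission provides the gain, the photon count excludes leakage to the environment, and the symmetry between polarizations removes the errors from dispersion and recoil.

The main experimental obstacle is loss. The seed helps only when the total transmission exceeds about 71%, which is well above that of present hybrid links. Equation (19) shows that a requirement of this kind is unavoidable, since light sent in through the fiber can raise the optimal rate by at most $1/(1-T)$. Whether a single pass of Fock-state light can close the remaining constant factor is left open.

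## Appendix A: Calculation of the Stimulated Emission Amplitude

Let $A_q^\dagger=\int dt\,u(t)b_q^\dagger(t)$, and define the unnormalized coherent states $|\alpha\rangle=\exp(\sum_q\alpha_qA_q^\dagger)|{\rm vac}\rangle$. They satisfy $b_q(t)|\alpha\rangle=\alpha_qu(t)|\alpha\rangle$ and $\langle\beta|\alpha\rangle=e^x$, with $x=\sum_q\beta_q^*\alpha_q$.

We project the uncollected modes onto vacuum and normally order the evolution operator $\mathcal U(t)$. Each contraction of the delta-correlated fields contributes to the damping of $|e\rangle$. This gives $\langle\beta|\mathcal U(t)|\alpha\rangle=e^xW(t)$, where $W(0)=1$ and

$$\frac{dW}{dt}=\Big[u(t)\sum_q\big(\beta_q^*L_q-\alpha_qL_q^\dagger\big)-\frac\gamma2|e\rangle\langle e|\Big]W.\tag{A1}$$

Writing $W|e\rangle=c\,|e\rangle+h\sum_q\beta_q^*|q\rangle$, we find

$$\dot h=\sqrt{\Gamma/2}\;u\,c,\qquad\dot c=-\frac\gamma2c-x\sqrt{\Gamma/2}\;u\,h.\tag{A2}$$

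Iteration gives $h(\infty)=\sum_kh_kx^k$. The coefficient $h_k$ is an integral over times $0=t_0<t_1<\dots<t_{2k+1}$, at which the atom alternately emits and absorbs.

We integrate over the intervals $t_j-t_{j-1}$. The factors of $u$ give interval $j$ the decay constant $(2k+2-j)\mu/2$. For odd $j$ the atom is excited, which adds $\gamma/2$. With $\nu=(\mu+\gamma)/2\mu$, the odd intervals have constants $\mu(\nu+l)$ for $l=0,\dots,k$. The even intervals have constants $\mu l$ for $l=1,\dots,k$. Setting $y=\Gamma/2\mu$,

$$h_k=\frac{(-1)^k\,y^{k+1/2}}{k!\,(\nu)_{k+1}},\tag{A3}$$

where $(\nu)_k=\nu(\nu+1)\cdots(\nu+k-1)$.

The function $e^x\beta_0^*x^k$ is the coherent-state matrix element of $A_0^\dagger\,\hat n(\hat n-1)\cdots(\hat n-k+1)$, where $\hat n=\sum_qA_q^\dagger A_q$. The amplitude for $|e\rangle|m,m\rangle\to|0\rangle|m+1,m\rangle$ is therefore

$$\mathcal A=\frac{\sqrt{(m+1)y}}{\nu}\sum_{k=0}^{2m}\binom{2m}{k}\frac{(-y)^k}{(\nu+1)_k}=\frac{\sqrt{(m+1)y}}{\nu}\,{}_1F_1(-2m;\nu+1;y).\tag{A4}$$

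The other rail contributes equally. The probability that no photon is lost is $T_1^{2m}T_2^{2m+1}$, so $P\ge2\mathcal A^2\,T_2T^{2m}$. This is Eq. (11).

To obtain Eq. (13), we choose $\mu=16m\Gamma/\pi^2$. Then $2my=\pi^2/16$ and $\nu=1/2+\pi^2/(32m\eta)$. As $m\to\infty$, the sum in Eq. (A4) tends to

$$\sum_k\frac{(-\pi^2/16)^k}{k!\,(3/2)_k}=\frac{\sin(\pi/2)}{\pi/2},\tag{A5}$$

while $2(m+1)y/\nu^2\to\pi^2/4$.

The $k$th term differs from its limit by a relative amount $O(k^2/m+k/m\eta)$, and the limiting terms decay factorially. Hence $2\mathcal A^2=1-O(1/m\eta)$. Since $T_2T^{2m}\ge1-(2m+1)(1-T)$, taking $m=\lceil[\eta(1-T)]^{-1/2}\rceil$ gives Eq. (13).

## Appendix B: Derivation of the Bound on Entanglement Rate

We compare the real link with a second link that cannot create entanglement, and show that the two produce nearly the same state. The second link is built from measurement and feedback, in the spirit of Ref. [23]. The comparison of purifications follows the method used to bound lossy interferometers [24].

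We begin with one rail and one time bin. Let $a_{\rm in}$ be the mode sent by the QD station, $a$ the mode at the atom, and $a_{\rm out}$ the returned mode. All three are combinations of $a_{\rm in}$ and the vacuum inputs of the two loss beamsplitters, with

$$[a,a_{\rm in}^\dagger]=\sqrt{T_1},\qquad[a,a_{\rm out}^\dagger]=\sqrt{T_2},\qquad[a_{\rm out},a_{\rm in}^\dagger]=\sqrt T.$$

The link applies Eq. (16) and discards every mode orthogonal to $a_{\rm out}$. We write $a=v+l+p$, where

$$v=\frac{\sqrt{T_2}\,(a_{\rm out}-\sqrt T\,a_{\rm in})}{1-T},\qquad l=\frac{\sqrt{T_1}\,(a_{\rm in}-\sqrt T\,a_{\rm out})}{1-T}.\tag{B1}$$

The mode $v$ is orthogonal to $a_{\rm in}$, so it starts in vacuum. The mode $l$ is orthogonal to $a_{\rm out}$, so it is lost. The remainder $p$ is orthogonal to both, and hence also to $v$ and $l$. Direct calculation gives

$$[v,a^\dagger]=\frac{T_2-T}{1-T},\qquad[v,l^\dagger]=-\frac{T}{1-T},\qquad[l,l^\dagger]=\frac{T_1}{1-T}.\tag{B2}$$

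We add a discarded vacuum mode $w$, scaled so that $[w,w^\dagger]=[l,l^\dagger]$. The operator $z=l+w^\dagger$ commutes with $z^\dagger$ and represents a heterodyne measurement of $l$.

Let $G$ be the exponent in Eq. (16), and let $G'$ be the same expression with each $a_q$ replaced by $z_q+p_q$. The link generated by $G'$ needs only local operations and classical communication. The QD station applies the losses itself, measures $z_q$ and announces the values. The atom station then applies $e^{G'}$ using its own vacuum modes $p_q$. A protocol run over this link always has a separable state.

We run the same protocol over both links and purify all other operations with the same isometries. These isometries preserve the overlap of the two global states $|\psi\rangle$ and $|\psi'\rangle$, so only the link can change it.

Within one bin, let $\psi(s)=e^{sG}\psi(0)$ and $\psi'(s)=e^{sG'}\psi'(0)$ for $0\le s\le1$. Both initial states are annihilated by $v_q$ and $w_q$, and $w_q$ commutes with $G$. Using $a-z-p=v-w^\dagger$, we obtain

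$$\frac{d}{ds}\langle\psi'|\psi\rangle=\langle\psi'|G-G'|\psi\rangle=\sqrt{dt}\sum_q\Big[\langle v_q\psi'|L_q\psi\rangle+\langle w_q\psi'|L_q^\dagger\psi\rangle-\langle L_q\psi'|v_q\psi\rangle\Big].\tag{B3}$$

Since $[v_q,G]=\sqrt{dt}\,[v,a^\dagger]L_q$,

$$v_q\psi(s)=\sqrt{dt}\,[v,a^\dagger]\int_0^sds'\,e^{(s-s')G}L_q\psi(s').\tag{B4}$$

The same identity holds for $v_q\psi'$ and $w_q\psi'$, with $G'$ in place of $G$ and with the commutators $[v_q,G']=\sqrt{dt}\,[v,l^\dagger]L_q$ and $[w_q,G']=-\sqrt{dt}\,[l,l^\dagger]L_q^\dagger$. Substituting into Eq. (B3) and using Eq. (B2),

$$\begin{aligned}\left|\frac{d}{ds}\langle\psi'|\psi\rangle\right|\le\frac{dt}{1-T}\int_0^sds'\sum_q\Big[&T\,\|L_q\psi'(s')\|\,\|L_q\psi(s)\|+T_1\|L_q^\dagger\psi'(s')\|\,\|L_q^\dagger\psi(s)\|\\&+(T_2-T)\,\|L_q\psi'(s)\|\,\|L_q\psi(s')\|\Big].\end{aligned}\tag{B5}$$

We apply the Cauchy-Schwarz inequality to the first two terms together and to the third separately. The right side is then at most $sK\,dt$, with $K$ given by Eq. (18). This estimate does not depend on the intensity of the light.

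Each bin thus changes the overlap by at most $K\,dt/2$. At the end $|\langle\psi'|\psi\rangle|\ge1-K\tau/2$, and so $|\langle\psi'|\psi\rangle|^2\ge1-K\tau$.

Finally we measure whether the protocol succeeded and, if so, whether the qubits are in the target Bell state. The primed run has some success probability $P'$. Because it is separable, it has $F'\le1/2$. The overlap of two states cannot exceed the overlap of their outcome distributions, so

$$|\langle\psi'|\psi\rangle|\le\xi\sqrt{PP'}+\sqrt{(1-P)(1-P')}\le\sqrt{1-P(1-\xi^2)},\tag{B6}$$

where $\xi=\sqrt{FF'}+\sqrt{(1-F)(1-F')}$. For $F\ge1/2\ge F'$, the largest value of $\xi$ occurs at $F'=1/2$, where $\xi^2=1/2+\sqrt{F(1-F)}$. Combining the two bounds on the overlap gives Eq. (17).

## Appendix C: Attainment of the Bound by a Resonator

Let the QD station send a fraction $T$ of the returning light back to the atom in the next bin, in phase, and store the rest. The round-trip amplitude factor is then $T$. We start the atom in $|e\rangle$ at the focus, and take $dt\to0$ followed by $\tau\to0$.

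In each bin the atom adds the amplitude $\sqrt{\Gamma dt/2}$ to each rail, so the amplitude just after the atom builds up to $\sqrt{\Gamma dt/2}/(1-T)$. A fraction $T_2(1-T)$ of the corresponding probability is stored. Summed over both rails this is $K\,dt$ per bin, with $K$ given by Eq. (19). To leading order the state is

$$|e\rangle|{\rm vac}\rangle+\sqrt{\frac{K\tau}{2}}\sum_q|q\rangle|1_q\rangle,\tag{C1}$$

where $|1_q\rangle$ is a stored photon in rail $q$. It is mixed with a component of weight $O(\tau)$ in which the atom has decayed and the store is empty.

For a fixed $\lambda\ge1$, the QD station performs a measurement whose two successful outcomes have the operators

$$R_q=\lambda\sqrt{K\tau/2}\;|{\uparrow}\rangle\langle{\rm vac}|+|{\downarrow}\rangle\langle1_q|,\qquad q=0,1.\tag{C2}$$

These are admissible once $\lambda^2K\tau\le1$. Outcome $q$ leaves a state proportional to $\lambda|e,\uparrow\rangle+|q,\downarrow\rangle$, and the unwanted component passes with probability $O(\tau^2)$. The atom station then maps $|e\rangle$ and $|q\rangle$ onto its qubit. To leading order,

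$$P=K\tau(1+\lambda^2),\qquad F=\frac{(1+\lambda)^2}{2(1+\lambda^2)}.\tag{C3}$$

It follows that $1/2-\sqrt{F(1-F)}=1/(1+\lambda^2)$, so Eq. (17) holds with equality in the limit. As $\lambda$ increases from 1, $F$ takes every value in $(1/2,1]$.
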